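\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Counterexamples to Two Conjectures of Dyer]{Counterexamples to Two Conjectures of Dyer Obtained by Breaking Ties in Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We disprove two conjectures of Dyer on biclosed sets of roots of a Coxeter group. The first asserts that every unipodal set of positive roots has biclosed closure. We give a counterexample consisting of seven roots in rank three. We then show that the conjecture fails in every irreducible group of finite rank at least four that is not right-angled and has an infinite proper standard parabolic subgroup. The second asserts that every maximal chain of biclosed subsets of a closed quasipositive system comes from a total order. We show that it fails in every irreducible affine group of rank at least four, and holds in those of rank three. The method is adapted from a construction of non-representable qualitative probability orders.
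\end{abstract}

\section{Introduction}

Biclosed sets of roots arose in the work of \citet{Dy93,Dy94} on Hecke algebras and Bruhat orders. A set of positive roots of a Coxeter group is biclosed if neither it nor its complement omits a root lying between two of its members. The finite biclosed sets are the inversion sets of group elements. So the inclusion order on biclosed sets, called the extended weak order, is a natural enlargement of the weak order of an infinite group.

\citet[Section~2]{Dy19} made a series of conjectures about this order. The best known are that it is a complete lattice and that its maximal chains are given by total orders of the positive roots. Both were proved for affine groups by \citet{BSb} and for groups of rank three by \citet{BDHMMS}. A further conjecture, describing joins by Bruhat paths, was recently proved for finite groups by \citet{Lim} and for bounded joins by \citet{GPX}.

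Dyer also proposed a stronger form of each of the two main conjectures. The \emph{unipodal conjecture} (his \S2.6) asserts that every set satisfying a simple local condition has biclosed closure. It was intended to make biclosed sets computable by finite approximation. The \emph{chain conjecture} (his \S2.7) extends the statement on maximal chains from the positive roots to any closed set containing exactly one root of each pair $\pm\alpha$. Dyer reports that both hold for finite groups. To our knowledge neither has been settled in general.

Similar questions occur in the theory of qualitative probability, whose axioms also constrain only two vectors at a time. \citet{KPS} found that these axioms do not guarantee a representation by weights. \citet{EGS} constructed a qualitative probability order with a non-threshold initial segment as follows. They chose weights having only a prescribed set of ties, and arranged that the tied vectors could almost never be added to each other. They were then free to break the ties so that four of the resulting comparisons cancel.

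In this paper we apply this idea to root systems and show that both of the stronger conjectures are false. Four cancelling ties refute the chain conjecture in every group with an irreducible affine standard parabolic subgroup of rank at least four (Theorem~\ref{t:chain}). The unipodal conjecture fails in the rank three groups with labels $(m,\infty,\infty)$, $3\le m<\infty$ (Theorem~\ref{t:uni}). Here too we use a set which is closed only because the offending sums are not roots. Breaking ties then carries this example into every irreducible group of finite rank at least four that is not right-angled and has an infinite proper standard parabolic subgroup (Theorem~\ref{t:general}). These groups include all irreducible simply laced groups of finite rank that are neither finite nor affine.

The paper is organised as follows. Section~2 recalls what we need about root systems. Section~3 states the two conjectures and gives a sufficient condition for the second. Section~4 describes the construction by ties, and Section~5 applies it to the chain conjecture. Sections~6 and~7 contain our main example, a unipodal set whose closure is not biclosed. Section~8 extends it to other groups, and Section~9 lists the cases that remain.

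\section{Root Systems and Biclosed Sets}

Our general reference is \citet{Hu}. Let $(W,S)$ be a Coxeter system with labels $m_{st}$ and length function $\ell$. It acts faithfully on the real vector space $V$ with basis $\{\alpha_s\mid s\in S\}$ and bilinear form
\[
(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st}),
\]
read as $-2$ when $m_{st}=\infty$. Let $\Phi$ be the set of roots and $\Phi^+$ the set of positive roots. Every root $\alpha$ has $(\alpha,\alpha)=2$, and its reflection is $s_\alpha(v)=v-(v,\alpha)\alpha$. The \emph{height} $h(\alpha)$ is the sum of the coefficients of $\alpha$. For $w\in W$ we put
\[
N(w)=\{\alpha\in\Phi^+\mid w^{-1}\alpha\notin\Phi^+\}=\{\alpha\in\Phi^+\mid \ell(s_\alpha w)<\ell(w)\}.
\]
For $J\subseteq S$ we write $W_J$, $V_J$ and $\Phi_J$ for the standard parabolic subgroup, the span of its simple roots, and its roots.

We say that a root $\rho$ lies \emph{between} linearly independent roots $\alpha$ and $\beta$ if $\rho=x\alpha+y\beta$ with $x,y>0$. A simple root is never between two positive roots.

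\begin{defn}
A subset of $\Phi$ is \emph{closed} if it contains every root lying between two of its members. The \emph{closure} $\cl(\Gamma)$ is the least closed set containing $\Gamma$. A subset $\Gamma$ of a closed set $\Lambda$ is \emph{biclosed in} $\Lambda$ if $\Gamma$ and $\Lambda\setminus\Gamma$ are closed. When $\Lambda$ is not mentioned it is $\Phi^+$.
\end{defn}

We shall use three known facts. The two parts of the first are in \citet{Br} and \citet{HLR}, respectively.

\begin{fact}\label{f:coef}
Every nonzero coefficient of a root has absolute value at least $1$. If $S$ is finite, there are only finitely many positive roots of height below any given bound.
\end{fact}

By a \emph{plane} we mean a two-dimensional subspace spanned by roots. The roots in a plane are those of a maximal dihedral reflection subgroup \citep{Dy91}. This gives the following description.

\begin{fact}\label{f:plane}
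A plane $P$ contains two positive roots $\alpha,\beta$, called its \emph{fundamental roots}, such that every other positive root in $P$ is $x\alpha+y\beta$ with $x,y\ge1$. Put $c=-(\alpha,\beta)$.

If $c<2$, then $|(\rho,\rho')|<2$ for any two distinct positive roots in $P$.

If $c\ge2$, define $\rho_0=-\beta$, $\rho_1=\alpha$ and $\rho_{k+1}=c\rho_k-\rho_{k-1}$. The positive roots in $P$ are $\alpha$ and the roots $\rho_k$, $s_\alpha\rho_k$ with $k\ge2$. Moreover $(\rho_k,\alpha)>0$ for $k\ge1$, the root $\rho_j$ is between $\alpha$ and $\rho_k$ for $1<j<k$, and
\[
\rho_{2k-1}=(\rho_k,\alpha)\rho_k-\alpha .
\]
\end{fact}

The third fact concerns reflection subgroups \citep{De,Dy90}. Its last sentence says that closure does not depend on the choice of root system \citep{Dy10,Dy19}.

\begin{fact}\label{f:sub}
Let $\Psi$ be the intersection of $\Phi$ with a subspace, and let $\Psi^+=\Psi\cap\Phi^+$. Call a root of $\Psi^+$ \emph{simple in} $\Psi$ if it is not between two roots of $\Psi^+$. The reflections in these simple roots are Coxeter generators of the group $W_\Psi$ generated by all reflections in $\Psi$. The label joining two such roots $\alpha,\beta$ is $m$ if $(\alpha,\beta)=-2\cos(\pi/m)$, and is $\infty$ if $(\alpha,\beta)\le-2$. The bijection from $\Psi$ to the standard root system of $W_\Psi$ which preserves reflections and signs also preserves betweenness.
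\end{fact}

The group $W_\Psi$ may have infinite rank, so we do not assume $S$ to be finite unless we say so. We say that a plane \emph{cuts} a positive root $\rho$ if it contains $\rho$ and $\rho$ is not fundamental in it.

\begin{lem}\label{l:cut}
If a plane $P$ cuts the positive root $\rho=w\alpha_r$, where $r\in S$, then $P$ contains a root of $N(w)$. In particular, only finitely many planes cut $\rho$.
\end{lem}

\begin{proof}
Otherwise $w^{-1}$ takes both fundamental roots of $P$ to positive roots, and $\alpha_r$ lies between them. This is impossible. As $\rho\notin N(w)$, the plane is spanned by $\rho$ and a root of the finite set $N(w)$.
\end{proof}

\section{Unipodal sets and maximal chains}

In this section we state the two conjectures and make a first observation about each.

\begin{defn}
A set $\Gamma\subseteq\Phi^+$ is \emph{unipodal} if every plane that cuts a root of $\Gamma$ has at least one of its fundamental roots in $\Gamma$.
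\end{defn}

\begin{con}[Dyer's unipodal conjecture]\label{c:uni}
The closure of every unipodal set is biclosed.
\end{con}

Every union of biclosed sets is unipodal. Hence Conjecture~\ref{c:uni} would give any family of biclosed sets a least upper bound.

\begin{lem}\label{l:finite}
If Conjecture~\ref{c:uni} fails for $W$, then it fails for a finite unipodal set.
\end{lem}

\begin{proof}
Let $\Gamma$ be unipodal and let $\rho\in\cl(\Gamma)$ lie between two positive roots outside $\cl(\Gamma)$. Then $\rho$ is in the closure of a finite subset of $\Gamma$. For each root of this subset and each plane cutting it, adjoin a fundamental root belonging to $\Gamma$. Repeat this for the new roots. By Lemma~\ref{l:cut} each root contributes finitely many others, and by Facts~\ref{f:coef} and~\ref{f:plane} their heights are smaller by at least $1$. So we arrive at a finite unipodal subset of $\Gamma$. Its closure contains $\rho$ and lies in $\cl(\Gamma)$, and therefore is not biclosed.
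\end{proof}

\begin{defn}
A set $\Lambda\subseteq\Phi$ is \emph{quasipositive} if it contains exactly one of $\alpha,-\alpha$ for every root $\alpha$.
\end{defn}

A quasipositive set is closed if and only if no three of its roots have a positive linear combination equal to zero. Closed quasipositive sets are thus analogous to the discrete cones of linear qualitative probability orders.

\begin{con}[Dyer's chain conjecture]\label{c:chain}
Let $\Lambda$ be closed and quasipositive. Every maximal chain of biclosed subsets of $\Lambda$ is the set of all initial segments of a total order on $\Lambda$.
\end{con}

A set $A\subseteq\Phi^+$ is \emph{weakly separable} if for every finite $F\subseteq\Phi^+$ some linear functional is negative on $F\cap A$ and positive on $F\setminus A$. The next result shows that a counterexample to Conjecture~\ref{c:chain} requires a biclosed set that cannot be represented by weights in this sense.

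\begin{thm}\label{t:sep}
If every biclosed subset of $\Phi^+$ is weakly separable, then Conjecture~\ref{c:chain} holds for $W$.
\end{thm}

\begin{proof}
If $\Lambda'$ is closed and quasipositive, then $\Phi^+\setminus\Lambda'$ is biclosed. So the hypothesis says that every finite subset of $\Lambda'$ lies in an open half-space. If $\Gamma$ is biclosed in $\Lambda$, then $\Lambda'=(\Lambda\setminus\Gamma)\cup-\Gamma$ is quasipositive, and it is closed by the criterion above. Hence for each finite $F\subseteq\Lambda$ some functional is negative on $F\cap\Gamma$ and positive on $F\setminus\Gamma$.

Let $\mathcal M$ be a maximal chain. It contains $\emptyset$ and $\Lambda$, and by maximality it is closed under unions and intersections. Suppose that $\alpha\ne\beta$ are roots of $\Lambda$ and that no member of $\mathcal M$ contains exactly one of them. Let $\Gamma_1$ be the largest member containing neither, and $\Gamma_2$ the smallest member containing both.

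For a finite $F\subseteq\Lambda$ containing $\alpha$ and $\beta$, choose functionals $\theta_1,\theta_2$ as above for $\Gamma_1,\Gamma_2$. The roots $\alpha,\beta$ are linearly independent. So after a small perturbation they change sign at different points of the segment from $\theta_1$ to $\theta_2$. Some functional on this segment is then nonzero on $F$ and negative on exactly one of $\alpha,\beta$. The set $\Gamma_F$ of roots of $F$ on which it is negative satisfies $F\cap\Gamma_1\subseteq\Gamma_F\subseteq\Gamma_2$.

By compactness there is $\Gamma\subseteq\Lambda$ which, on each finite set, agrees with $\Gamma_F$ for some $F$ containing that set. This $\Gamma$ is biclosed in $\Lambda$ and lies strictly between $\Gamma_1$ and $\Gamma_2$, contrary to maximality.

So $\mathcal M$ separates any two roots and defines a total order on $\Lambda$, of which its members are initial segments. Conversely, every initial segment is a union of members of $\mathcal M$, and hence belongs to $\mathcal M$.
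\end{proof}

\section{Constructing closed sets by breaking ties}

We regard a linear functional $\theta$ on $V$ as a system of weights. We call $\Psi=\Phi\cap\ker\theta$ its set of \emph{ties}, and put
\[
\Phi_\theta=\{\rho\in\Phi\mid\theta(\rho)>0\}.
\]
The ties can be prescribed. If $S$ is finite and $L$ is a subspace of $V$, then all functionals vanishing on $L$, apart from those in countably many hyperplanes, have $\Phi\cap L$ as their set of ties. In any rank, $\Phi_J$ is the set of ties of the weights equal to $0$ on $J$ and to $1$ elsewhere.

Part (a) below is the construction method of \citet[Section~4]{EGS}, stated for roots. Such lexicographic constructions are also familiar in the study of biclosed sets \citep{BSa}. Part (b) is the form we need for unipodal sets.

\begin{thm}[Breaking ties]\label{t:ties}
Let $\Psi$ be the set of ties of $\theta$.
\begin{enumerate}
\item[(a)] If $X\subseteq\Psi$ is closed, then $\Phi_\theta\cup X$ is closed.
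\item[(b)] Let $\Gamma$ be unipodal in $\Psi^+$, and put $\Gamma'=\Gamma\cup(\Phi_\theta\cap\Phi^+)$. Then $\Gamma'$ is unipodal in $\Phi^+$, and $\cl(\Gamma')\cap\Psi=\cl(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) A root between two members of $\Phi_\theta\cup X$ has positive weight unless both members are in $X$.

(b) Let a plane cut $\rho\in\Gamma'$. Since $\theta(\rho)\ge0$, either one fundamental root has positive weight or both have weight zero. In the second case the plane lies in $\ker\theta$ and $\rho\in\Gamma$, so a fundamental root belongs to $\Gamma$. Thus $\Gamma'$ is unipodal. Finally, by (a) we have $\cl(\Gamma)\subseteq\cl(\Gamma')\subseteq\Phi_\theta\cup\cl(\Gamma)$.
\end{proof}

\begin{cor}\label{c:transfer}
If Conjecture~\ref{c:uni} fails for $W_\Psi$, where $\Psi$ is a set of ties, then it fails for $W$. In particular this applies to standard parabolic subgroups.
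\end{cor}

\begin{proof}
By Fact~\ref{f:sub} there is a unipodal subset $\Gamma$ of $\Psi^+$ whose closure is not biclosed in $\Psi^+$. By Theorem~\ref{t:ties}(b) the closure of $\Gamma'$ is not biclosed in $\Phi^+$.
\end{proof}

\begin{exmp}[Ties that cannot be broken cyclically]
Suppose that the roots $\alpha$, $\beta$ and $\alpha+\beta$ are tied. No closed set $X$ can contain $\alpha$, $\beta$ and $-(\alpha+\beta)$ without also containing $\alpha+\beta$. So a cancellation among three roots is never available.
\end{exmp}

\begin{exmp}[Ties that can]\label{e:affine}
Let $S$ be finite, and let $W_J$ be irreducible affine of rank at least four. After rescaling roots by positive factors, which does not affect betweenness, we may write
\[
\Phi_J=\{\alpha+k\omega\mid\alpha\in R,\ k\in\mathbb Z\}.
\]
Here $R$ is an irreducible finite crystallographic root system of rank at least three, and $\alpha+k\omega$ is positive for $k>0$.

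Three suitable simple roots of $R$ span a subspace meeting $R$ in a system of type $A_3$, $B_3$ or $C_3$. In its usual coordinates choose $p,q,u$ as follows:
\[
\begin{array}{|c|c|c|c|}\hline
 & p & q & u\\ \hline
A_3 & e_2-e_1 & e_3-e_4 & e_1-e_3\\
B_3 & e_2-e_1 & e_3 & e_1\\
C_3 & e_2-e_1 & 2e_3 & e_1-e_3\\ \hline
\end{array}
\]
In each case $R\cap\spn(p,q)=\{\pm p,\pm q\}$. Also $u$, $u+p$, $u+p+q$ and $u+q$ are roots outside $\spn(p,q)$.

Choose weights $\theta$ with $\theta(u)>0$ whose ties are exactly the roots in $\spn(p,q,\omega)$. These are the roots $\pm p+k\omega$ and $\pm q+k\omega$. Let $X$ consist of the positive roots of the first kind and the negative roots of the second kind. A root between two members of $X$ of the same kind is again in $X$. No root lies between members of different kinds, since both its $p$- and its $q$-coordinate would be nonzero. Hence $X$ is closed. Nevertheless it contains the four roots
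\begin{equation}\label{e:four}
x_1=p+\omega,\quad x_2=q-\omega,\quad x_3=-p+\omega,\quad x_4=-q-\omega,
\end{equation}
whose sum is zero.
\end{exmp}

Ties broken in this way account for the known biclosed sets of affine type that are not weakly separable; see the classification in \citet{BSa}. What we add is that the cancellation (\ref{e:four}) can be run around a cycle of untied roots.

\section{An example of a maximal chain that does not come from an order}

We keep the notation of Example~\ref{e:affine} and put
\[
\Lambda=\Phi_\theta\cup X.
\]
This set is quasipositive, and it is closed by Theorem~\ref{t:ties}(a). The sets $\Phi_\theta$ and $X$ are closed, so $\Phi_\theta$ is biclosed in $\Lambda$. Consider the four distinct roots
\[
u_1=u,\quad u_2=u+p+\omega,\quad u_3=u+p+q,\quad u_4=u+q+\omega .
\]
They all have weight $\theta(u)>0$, and, with indices modulo $4$,
\begin{equation}\label{e:cycle}
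u_{i+1}=u_i+x_i .
\end{equation}

\begin{prop}\label{p:stuck}
If $\Gamma$ is biclosed in $\Lambda$ and comparable with $\Phi_\theta$, then it contains either all or none of $u_1,\ldots,u_4$.
\end{prop}

\begin{proof}
If $\Gamma\supseteq\Phi_\theta$, it contains all of them. If $\Gamma\subseteq\Phi_\theta$, then the closed set $\Lambda\setminus\Gamma$ contains $x_1,\ldots,x_4$. By (\ref{e:cycle}), if it contains some $u_i$, then it contains $u_{i+1}$, and hence all four.
\end{proof}

\begin{thm}\label{t:chain}
Conjecture~\ref{c:chain} fails for every Coxeter group of finite rank that has an irreducible affine standard parabolic subgroup of rank at least four.
\end{thm}

\begin{proof}
By Zorn's lemma some maximal chain of biclosed subsets of $\Lambda$ passes through $\Phi_\theta$. By Proposition~\ref{p:stuck} none of its members contains exactly one of $u_1,u_2$. But every total order on $\Lambda$ has an initial segment that does.
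\end{proof}

In an affine group of rank three every biclosed set is weakly separable \citep{BSa}. So Theorems~\ref{t:sep} and~\ref{t:chain} together give the following.

\begin{cor}
An irreducible affine Coxeter group of rank at least three satisfies Conjecture~\ref{c:chain} if and only if its rank is three.
\end{cor}

\section{An example of a unipodal set whose closure is not biclosed}\label{s:ex}

In this section and the next, $S=\{s,a,b\}$ with
\[
m_{sa}=m_{sb}=\infty,\qquad m_{ab}=m,\qquad 3\le m<\infty .
\]
We put $\kappa=2\cos(\pi/m)$, so that $1\le\kappa<2$.

The plan is as follows. We construct a unipodal set $\Gamma$, a root $\delta$ and a set $K\supseteq\Gamma$ with three properties.
\begin{enumerate}
\item The closure of $\Gamma$ contains a root between $\delta$ and $\alpha_b$.
\item Neither $\delta$ nor $\alpha_b$ belongs to $K$.
\item The set $K$ is closed.
\end{enumerate}
The set $K$ consists of the roots in a convex cone together with one extra root, $\alpha_a$. The segments from $\alpha_a$ to the other members of $K$ leave the cone. We show that they contain no further roots outside it.

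Let $D=\langle a,b\rangle$, with roots $\Phi_D$ spanning the plane $V_D$ and with longest element $w_0$. Define $\{a',b'\}=\{a,b\}$ by
\[
w_0\alpha_{a'}=-\alpha_a,\qquad w_0\alpha_{b'}=-\alpha_b .
\]
For $w\in D$ we introduce the positive roots
\[
\sigma_w=w\alpha_s,\qquad \pi_w=ws\alpha_{a'}=2\sigma_w+w\alpha_{a'} .
\]
For $t\in\{a,b\}$ we have $\sigma_{wt}=\sigma_w+2w\alpha_t$. It follows that
\begin{equation}\label{e:sigma}
\sigma_w=\alpha_s+2\sum_{d\in N(w)}d,\qquad \pi_w=\tfrac12(3\sigma_w+\sigma_{wa'}).
\end{equation}
Put $g=bw_0=w_0b'$. Then $g\alpha_{b'}=\alpha_b$ and $N(g)=\Phi_D^+\setminus\{\alpha_b\}$. The three roots that matter most are
\[
\gamma=\pi_{w_0},\qquad \delta=\sigma_g,\qquad \eta=gs\alpha_{b'} .
\]
They satisfy
\begin{equation}\label{e:rel}
\sigma_{w_0}=\tfrac12(\gamma+\alpha_a)=\delta+2\alpha_b,\qquad \eta=2\delta+\alpha_b=\tfrac12(3\sigma_g+\sigma_{w_0}).
\end{equation}

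Let $U=\{w\in D\mid\ell(aw)\le m-2\}$. This set contains $g$, but contains neither $w_0$ nor $ag$. We define
\[
\Gamma=\{\alpha_a,\gamma\}\cup\{\pi_w\mid w\in U\}\cup\{\sigma_w\mid w\in U,\ w\ne g\}.
\]

\begin{lem}\label{l:down}
Let $w\in U\cup\{w_0\}$ and $d\in N(w)\setminus\{\alpha_a\}$. Then $s_dw\in U$. If $w\in U$, then moreover $s_dw\ne g$.
\end{lem}

\begin{proof}
The root $ad$ is positive and belongs to $N(aw)$. Hence
\[
\ell(as_dw)=\ell(s_{ad}\,aw)<\ell(aw).
\]
It remains to note that $\ell(aw_0)=m-1$ and $\ell(ag)=m-2$.
\end{proof}

\begin{prop}\label{p:uni}
The set $\Gamma$ is unipodal.
\end{prop}

\begin{proof}
Let a plane $P$ cut a root of $\Gamma$. This root is not $\alpha_a$, so $P\ne V_D$. Thus $P$ contains at most one root of $\Phi_D^+$. If $\alpha_a\in P$, then $\alpha_a$ is fundamental in $P$ and we are done. So we assume that $\alpha_a\notin P$. There are three cases.

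\smallskip
{\bf Case 1.} $P$ cuts $\sigma_w$, where $w\in U\setminus\{g\}$. By Lemma~\ref{l:cut} it contains some $d\in N(w)$. Put $z=s_dw$. Then $P$ contains $\sigma_z=s_d\sigma_w$. Since $d\notin N(z)$, it contains no root of $N(z)$, so $\sigma_z$ is fundamental by Lemma~\ref{l:cut}. By Lemma~\ref{l:down}, $\sigma_z\in\Gamma$.

\smallskip
{\bf Case 2.} $P$ cuts $\pi_w$, where $w\in U\cup\{w_0\}$, and $\sigma_w\in P$. Then $P$ is spanned by $\sigma_w$ and $w\alpha_{a'}$. Since $\alpha_a\notin P$, we have $w\ne w_0$.

If $w\alpha_{a'}$ is positive, the fundamental roots are $w\alpha_{a'}$ and $\sigma_w$. Here $w\ne g$, because $g\alpha_{a'}=-b\alpha_a$ is negative. So $\sigma_w\in\Gamma$.

Otherwise $d=-w\alpha_{a'}$ belongs to $N(w)$ and $wa'=s_dw$. The fundamental roots are then $d$ and $\sigma_{wa'}$, and the latter is in $\Gamma$ by Lemma~\ref{l:down}.

\smallskip
{\bf Case 3.} $P$ cuts $\pi_w$, where $w\in U\cup\{w_0\}$, and $\sigma_w\notin P$. We have $N(ws)=N(w)\cup\{\sigma_w\}$, so by Lemma~\ref{l:cut} the plane contains some $d\in N(w)$. Put $z=s_dw$. Then $P$ contains $\pi_z$. It does not contain $\sigma_z$, since $s_d\sigma_z=\sigma_w$, and it contains no root of $N(z)$. So $\pi_z$ is fundamental by Lemma~\ref{l:cut}, and $\pi_z\in\Gamma$ by Lemma~\ref{l:down}.
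\end{proof}

Now we define
\[
Q=\{\rho\in\Phi^+\mid(\rho,\eta)\le0\ \text{and}\ (\rho,a\delta)\le0\},\qquad K=Q\cup\{\alpha_a\}.
\]
Two claims remain to be checked. We prove them in the next section.

\begin{claim}\label{cl:in}
The set $K$ contains $\Gamma$, but contains neither $\delta$ nor $\alpha_b$.
\end{claim}

\begin{claim}\label{cl:closed}
The set $K$ is closed.
\end{claim}

\begin{thm}\label{t:uni}
For every $m$ with $3\le m<\infty$, the Coxeter group of rank three with labels $(m,\infty,\infty)$ has a finite unipodal set whose closure is not biclosed.
\end{thm}

\begin{proof}
The set $\Gamma$ is unipodal by Proposition~\ref{p:uni}. By the two claims $\cl(\Gamma)\subseteq K$, so $\delta$ and $\alpha_b$ lie outside $\cl(\Gamma)$. By (\ref{e:rel}) the root $\sigma_{w_0}$ is between $\gamma$ and $\alpha_a$, and so belongs to $\cl(\Gamma)$. But it is also between $\delta$ and $\alpha_b$. Hence $\Phi^+\setminus\cl(\Gamma)$ is not closed.
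\end{proof}

\begin{exmp}
Let $m=3$, and write vectors as $(x_s,x_a,x_b)$. Then $\Gamma$ consists of the seven roots
\[
(1,0,0),\ (0,1,0),\ (1,2,0),\ (2,0,1),\ (2,5,1),\ (2,7,3),\ (2,7,8).
\]
We have $\gamma=(2,7,8)$, $\sigma_{w_0}=(1,4,4)$, $\delta=(1,4,2)$ and $\eta=(2,8,5)$. The set $Q$ is given by
\[
7x_a\le22x_s+2x_b,\qquad x_b\le x_s+2x_a .
\]
Note that $4\delta=\gamma+2\alpha_s+9\alpha_a$. So $\delta$ is a positive combination of three roots of $\Gamma$, although it cannot be reached by combining roots two at a time.
\end{exmp}

\section{Proofs of Claims \ref{cl:in} and \ref{cl:closed}}

We first record some inner products. We have $(d,\alpha_s)<0$ for every $d\in\Phi_D^+$, and $(d,\delta)=(g^{-1}d,\alpha_s)$. Therefore
\begin{equation}\label{e:d}
(d,\delta)>0\quad\text{for all }d\in\Phi_D^+\setminus\{\alpha_b\}.
\end{equation}
Also $g^{-1}\alpha_a=-(\alpha_{a'}+\kappa\alpha_{b'})$ and $g^{-1}\alpha_b=\alpha_{b'}$. Together with $\eta=2\delta+\alpha_b$ this gives
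\begin{equation}\label{e:ip}
(\alpha_a,\delta)=2+2\kappa,\quad(\alpha_a,\eta)=4+3\kappa,\quad(\alpha_b,\eta)=-2,\quad(\delta,\eta)=2 .
\end{equation}

\begin{proof}[Proof of Claim~\ref{cl:in}]
By (\ref{e:sigma}) we have $(\sigma_w,\alpha_s)\le-2$ for $w\ne1$. Hence $(\sigma_w,\sigma_z)\le-2$ for any distinct $w,z\in D$.

Let $(\zeta,z)$ be either of the pairs $(a\delta,ag)$ and $(\eta,g)$. Since $a\delta=\sigma_{ag}$ and $\eta=\frac12(3\sigma_g+\sigma_{w_0})$, in both cases
\[
(\sigma_w,\zeta)\le-2\ \text{ for }w\ne z,\qquad(\sigma_z,\zeta)\le2 .
\]
By (\ref{e:sigma}) it follows that $(\pi_w,\zeta)\le\frac12(-6+2)<0$ for $w\ne z$.

Now $ag\notin U\cup\{w_0\}$, and $\sigma_g$ was left out of $\Gamma$. So the only product left to examine is $(\pi_g,\eta)=(\alpha_{a'},\alpha_{b'})=-\kappa$, which is negative. Thus $\Gamma\setminus\{\alpha_a\}\subseteq Q$.

Finally, $(\delta,\eta)=2>0$, and $(\alpha_b,a\delta)=(a\alpha_b,\delta)>0$ by (\ref{e:d}). So $\delta,\alpha_b\notin K$.
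\end{proof}

The second claim rests on the following estimate.

\begin{lem}\label{l:est}
Let $\rho\in\Phi^+\setminus\Phi_D$ satisfy $(\rho,\eta)>0$. Then
\[
(\rho,\delta)>0,\qquad(\rho,\alpha_a)>2,\qquad(\rho,\alpha_a)(\rho,\eta)>(\alpha_a,\eta).
\]
\end{lem}

\begin{proof}
For $\rho=\delta$ this follows from (\ref{e:ip}). Otherwise $\rho\notin N(gs)=N(g)\cup\{\delta\}$. So
\[
u=(gs)^{-1}\rho=x\alpha_s+y\alpha_{a'}+z\alpha_{b'}
\]
is a positive root. Put
\[
e=(\rho,\eta)=(u,\alpha_{b'})=2z-\kappa y-2x .
\]
Since $e>0$ we have $z>x\ge0$, and $z\ge1$ by Fact~\ref{f:coef}. As $(gs)^{-1}\delta=-\alpha_s$, we get
\[
(\rho,\delta)=2(y+z-x)>0 .
\]
Next, $(gs)^{-1}\alpha_a=-\bigl(\alpha_{a'}+\kappa\alpha_{b'}+2(1+\kappa)\alpha_s\bigr)$. Therefore
\begin{align*}
(\rho,\alpha_a)&=(4+3\kappa)z+(2+4\kappa+\kappa^2)y-2(1+\kappa)x\\
&=(2+\kappa)z+(2+5\kappa+2\kappa^2)y+(1+\kappa)e .
\end{align*}
In particular $(\rho,\alpha_a)>2$. For the last inequality we distinguish two cases.

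If $y=0$, then $u$ is a root of the infinite dihedral group $\langle s,b'\rangle$. So $x$ and $z$ are integers, and $e\ge2$. Hence
\[
e\,(\rho,\alpha_a)\ge2(4+3\kappa)>4+3\kappa .
\]

If $y>0$, then the root $s_u\alpha_{b'}=\alpha_{b'}-eu$ has the nonzero coefficient $-ey$ at $\alpha_{a'}$. So $ey\ge1$ by Fact~\ref{f:coef}. Since $\kappa\ge1$, we obtain
\[
e\,(\rho,\alpha_a)>2+5\kappa+2\kappa^2>4+3\kappa .\qedhere
\]
\end{proof}

\begin{lem}\label{l:plane}
Suppose that a plane $P$ contains $\alpha_a$ and another positive root $\rho$ with $(\rho,\eta)>0$. Then $P$ contains no root of $Q$.
\end{lem}

\begin{proof}
We have $\alpha_a\notin Q$ by (\ref{e:ip}).

Suppose first that $P=V_D$. If $d\in\Phi_D^+$ is neither $\alpha_a$ nor $a\alpha_b$, then $(d,a\delta)=(ad,\delta)>0$ by (\ref{e:d}). For $d=a\alpha_b=\alpha_b+\kappa\alpha_a$ we have $(d,\eta)=-2+\kappa(4+3\kappa)>0$. So no root of $P$ is in $Q$.

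Now let $P\ne V_D$. Then $\alpha_a$ is the only root of $\Phi_D^+$ in $P$, and it is fundamental. By Lemma~\ref{l:est}, $(\rho,\alpha_a)>2$. So we are in the infinite case of Fact~\ref{f:plane}, with $\alpha=\alpha_a$ and $\rho=\rho_k$ for some $k\ge2$. By Lemma~\ref{l:est} again,
\[
(\rho_{2k-1},\eta)=(\rho_k,\alpha_a)(\rho_k,\eta)-(\alpha_a,\eta)>0 .
\]
Repeating this step, we find arbitrarily large $k$ with $(\rho_k,\eta)>0$. Since $(\alpha_a,\eta)>0$ and $\rho_j$ is between $\alpha_a$ and $\rho_k$ for $1<j<k$, we get $(\rho_j,\eta)>0$ for all $j\ge2$. Then Lemma~\ref{l:est} gives
\[
(a\rho_j,a\delta)=(\rho_j,\delta)>0 .
\]
So neither $\rho_j$ nor $a\rho_j$ belongs to $Q$. These are all the remaining positive roots of $P$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:closed}]
The set $Q$ is defined by linear inequalities, so it is closed. Let $\rho$ be a root between $\alpha_a$ and some $\beta\in Q$. Since $(\alpha_a,a\delta)=-(2+2\kappa)<0$, we have $(\rho,a\delta)<0$. The plane spanned by $\alpha_a$ and $\rho$ contains the root $\beta$ of $Q$, so $(\rho,\eta)\le0$ by Lemma~\ref{l:plane}. Hence $\rho\in Q$.
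\end{proof}

\section{The unipodal conjecture in higher rank}

The example of Section~\ref{s:ex} has two labels equal to $\infty$. We now show that it occurs among the ties of suitable weights in many groups that have no such label. Throughout this section $(W,S)$ is irreducible, of finite rank at least four, and satisfies two conditions:
\begin{itemize}
\item some label $m_{st}$ is finite and at least $3$, that is, $W$ is not right-angled;
\item $W_J$ is infinite for some proper subset $J$ of $S$.
\end{itemize}

We need the separation lemma of \citet{Ne}. It states that if a group acts on a set with no finite orbits, then for any finite subsets $E$ and $F$ some group element $w$ satisfies $wE\cap F=\emptyset$.

\begin{lem}\label{l:far}
There are distinct $a,b,v\in S$ with $3\le m_{ab}<\infty$, and a root $\sigma$, such that the coefficient of $\alpha_v$ in $\sigma$ is $1$ and
\[
(\sigma,\alpha_a)\le-2,\qquad(\sigma,\alpha_b)\le-2 .
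\]
\end{lem}

\begin{proof}
We choose a proper subset $J\ni a,b$ and a vertex $v\notin J$ of the Coxeter graph adjacent to $J$, and we find $\sigma$ in the orbit $W_J\alpha_v$. Every root in this orbit has coefficient $1$ at $\alpha_v$. For $\beta\in V_J$ put $f(\beta)=-(\alpha_v,\beta)$. On the simple roots of $J$, the functional $f$ takes values that are either $0$ or at least $1$, and they are not all $0$.

\smallskip
{\bf Case 1.} Some label is $\infty$. The Coxeter graph is connected and has both finite and infinite edges. So there are $a,b,c\in S$ with $3\le m_{ab}<\infty$ and $m_{bc}=\infty$. Let $J=\{a,b,c\}$, $\kappa=-(\alpha_a,\alpha_b)\ge1$ and $k=-(\alpha_a,\alpha_c)\ge0$. Then
\[
(bc)^2\alpha_a=\alpha_a+(4\kappa+6k)\alpha_b+(2\kappa+4k)\alpha_c,\qquad(bc)^2\alpha_b=5\alpha_b+4\alpha_c .
\]
So for $w=a(bc)^2$, all three coefficients of $w\alpha_a$ and of $w\alpha_b$ are at least $2$. Hence $f(w\alpha_a)\ge2$ and $f(w\alpha_b)\ge2$, and we take $\sigma=w^{-1}\alpha_v$.

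\smallskip
{\bf Case 2.} All labels are finite. Let $J$ be minimal with $W_J$ infinite. It is a proper connected subset, and we let $a,b$ be adjacent vertices in it.

We first show that $F=\{\beta\in\Phi_J\mid|f(\beta)|<2\}$ is finite. The set $I=\{j\in J\mid f(\alpha_j)=0\}$ is a proper subset of $J$, so $W_I$ is finite. The functional $h_0=\sum_{w\in W_I}h\circ w$ is $W_I$-invariant, and therefore vanishes on $\alpha_j$ for $j\in I$. So $h_0\le Cf$ on $\Phi_J^+$ for some constant $C$. If $\beta\in\Phi_J^+\setminus\Phi_I$, then $w\beta$ is positive for every $w\in W_I$. Hence $h(\beta)\le h_0(\beta)\le Cf(\beta)$, and $F$ is finite by Fact~\ref{f:coef}.

Next, every orbit of $W_J$ on $\Phi_J$ is infinite. Indeed, its span is invariant and contains a root $\beta$. It therefore contains every $\alpha_j$, $j\in J$, with $(\beta,\alpha_j)\ne0$, and by connectedness it is all of $V_J$. So the infinite group $W_J$ acts faithfully on the orbit.

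By the separation lemma there is $w\in W_J$ with $w\Phi_{\{a,b\}}\cap F=\emptyset$. Thus $|(w^{-1}\alpha_v,d)|\ge2$ for every $d\in\Phi_{\{a,b\}}$. Some element of the finite group $\langle a,b\rangle$ takes $w^{-1}\alpha_v$ to a root $\sigma$ whose products with $\alpha_a$ and $\alpha_b$ are nonpositive. They are then at most $-2$.
\end{proof}

\begin{thm}\label{t:general}
Let $W$ be an irreducible Coxeter group of finite rank at least four that is not right-angled and has an infinite proper standard parabolic subgroup. Then $W$ has a finite unipodal set whose closure is not biclosed.
\end{thm}

\begin{proof}
Take $a,b,v,\sigma$ from Lemma~\ref{l:far}. Choose weights whose set of ties is
\[
\Psi=\Phi\cap\spn(\alpha_a,\alpha_b,\sigma).
\]
The roots $\alpha_a$ and $\alpha_b$ are simple in $\Psi$. We show that $\sigma$ is simple in $\Psi$ as well.

If it is not, then by Fact~\ref{f:plane} we have $\sigma=x\beta+y\beta'$ with $\beta,\beta'\in\Psi^+$ and $x,y\ge1$. Compare the coefficients of $\alpha_v$. By Fact~\ref{f:coef} we may assume that this coefficient is $0$ in $\beta$ and $1$ in $\beta'$, and that $y=1$. Then $\beta$ is a nonnegative combination of $\alpha_a$ and $\alpha_b$, so $(\sigma,\beta)<0$. But now
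\[
(\beta',\beta')=(\sigma-x\beta,\sigma-x\beta)=2-2x(\sigma,\beta)+2x^2>2,
\]
which is a contradiction.

By Fact~\ref{f:sub}, the reflections in $\alpha_a,\alpha_b,\sigma$ generate a standard parabolic subgroup of $W_\Psi$ with labels $(m_{ab},\infty,\infty)$. Conjecture~\ref{c:uni} fails for this subgroup by Theorem~\ref{t:uni}. By Corollary~\ref{c:transfer} it fails for $W_\Psi$, and by the same corollary it fails for $W$. Lemma~\ref{l:finite} provides a finite counterexample.
\end{proof}

A connected simply laced graph that is neither of finite nor of affine type has a proper induced subgraph of affine type, and hence has at least four vertices. This gives the following.

\begin{cor}
Conjecture~\ref{c:uni} fails for every irreducible simply laced Coxeter group of finite rank that is neither finite nor affine. In particular it fails for $E_n$, $n\ge10$.
\end{cor}

\section{Conclusion}

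We have shown that the unipodal conjecture and the chain conjecture are both false, and that each fails for a large class of groups. Our examples do not bear on the weaker conjectures that motivated them. The complement of our unipodal set is not closed, so the set is not a union of biclosed sets, and our system $\Lambda$ is not the set of positive roots.

We have not determined exactly which groups satisfy the two conjectures. For the unipodal conjecture, the infinite irreducible groups of finite rank at least three that our results do not cover are the affine, the compact hyperbolic and the right-angled groups, and the remaining groups of rank three. For the chain conjecture, it would be interesting to know whether the converse of Theorem~\ref{t:sep} holds, as it does for irreducible affine groups.

\begin{thebibliography}{99}

\bibitem[Barkley et~al.(2026)]{BDHMMS}
G.~Barkley, C.~Defant, P.~Hersh, J.~McCammond, T.~McConville and D.~E. Speyer (2026).
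Extended weak order in all rank three Coxeter groups. arXiv:2610.38849.

\bibitem[Barkley and Speyer(2022)]{BSa}
G.~T. Barkley and D.~E. Speyer (2022).
Combinatorial descriptions of biclosed sets in affine type. arXiv:2207.05998.

\bibitem[Barkley and Speyer(2023)]{BSb}
G.~T. Barkley and D.~E. Speyer (2023).
Affine extended weak order is a lattice. arXiv:2311.05737.

\bibitem[Brink(1998)]{Br}
B.~Brink (1998).
The set of dominance-minimal roots. \emph{J. Algebra} 206, 371--412.

\bibitem[Deodhar(1989)]{De}
V.~V. Deodhar (1989).
A note on subgroups generated by reflections in Coxeter groups. \emph{Arch. Math.} 53, 543--546.

\bibitem[Dyer(1990)]{Dy90}
M.~Dyer (1990).
Reflection subgroups of Coxeter systems. \emph{J. Algebra} 135, 57--73.

\bibitem[Dyer(1991)]{Dy91}
M.~Dyer (1991).
On the ``Bruhat graph'' of a Coxeter system. \emph{Compositio Math.} 78, 185--191.

\bibitem[Dyer(1993)]{Dy93}
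M.~Dyer (1993).
Hecke algebras and shellings of Bruhat intervals. \emph{Compositio Math.} 89, 91--115.

\bibitem[Dyer(1994)]{Dy94}
M.~Dyer (1994).
Quotients of twisted Bruhat orders. \emph{J. Algebra} 163, 861--879.

\bibitem[Dyer(2010)]{Dy10}
M.~Dyer (2010).
On rigidity of abstract root systems of Coxeter systems. arXiv:1011.2270.

\bibitem[Dyer(2019)]{Dy19}
M.~Dyer (2019).
On the weak order of Coxeter groups. \emph{Canad. J. Math.} 71, 299--336. Section numbers refer to arXiv:1108.5557.

\bibitem[Edelman, Gvozdeva and Slinko(2011)]{EGS}
P.~H. Edelman, T.~Gvozdeva and A.~Slinko (2011).
Simplicial complexes obtained from qualitative probability orders. arXiv:1108.3700.

\bibitem[Gao, Peng and Xu(2026)]{GPX}
Y.~Gao, Y.~Peng and H.~Xu (2026).
Bounded joins of biclosed sets. arXiv:2609.27253.

\bibitem[Hohlweg, Labb\'e and Ripoll(2014)]{HLR}
C.~Hohlweg, J.-P. Labb\'e and V.~Ripoll (2014).
Asymptotical behaviour of roots of infinite Coxeter groups. \emph{Canad. J. Math.} 66, 323--353.

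\bibitem[Humphreys(1990)]{Hu}
J.~E. Humphreys (1990).
\emph{Reflection Groups and Coxeter Groups}. Cambridge University Press.

\bibitem[Kraft, Pratt and Seidenberg(1959)]{KPS}
C.~H. Kraft, J.~W. Pratt and A.~Seidenberg (1959).
Intuitive probability on finite sets. \emph{Ann. Math. Statist.} 30, 408--419.

\bibitem[Lim(2026)]{Lim}
M.~Y. Lim (2026).
On inversion sets of joins in weak Bruhat order. arXiv:2609.25395.

\bibitem[Neumann(1976)]{Ne}
P.~M. Neumann (1976).
The structure of finitary permutation groups. \emph{Arch. Math.} 27, 3--17.

\end{thebibliography}

\end{document}
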